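\documentclass[12pt]{amsart}

\usepackage{amssymb,latexsym,fullpage}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of a theorem of Milinovich and Ng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis and the simplicity of the zeros, Milinovich and Ng proved that the second moment of $1/\zeta'(\rho)$ is asymptotically at least half as large as Gonek predicted. We give a short proof of their theorem, with an explicit error term, using a telescoping sum and one contour integral.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $\rho$ is a non-trivial zero of the Riemann zeta-function, $\gamma$ is its ordinate, and $s=\sigma+it$. The following prediction is due to Gonek \cite{G1}.

\medskip
\noindent{\bf Conjecture.} {\it If the Riemann Hypothesis holds and every zero of $\zeta(s)$ is simple, then}
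\[
\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^{2}}\sim\frac{3}{\pi^{3}}\,T\qquad(T\to\infty).
\]

\noindent Hughes, Keating, and O'Connell \cite{HKO} recovered this formula from random matrix theory, and Ng \cite{N} explains its bearing on the partial sums of the M\"obius function $\mu(n)$. Under the same two hypotheses, Gonek \cite{G1} proved that the sum is $\gg T$, and Milinovich and Ng \cite{MN} obtained half of the conjectured constant. Pearce-Crump \cite{P1,P2} has applied their method to the second moments of $\zeta(2\rho)/\zeta'(\rho)$ (a case first treated by Sinha) and of $1/L'(\rho,\chi)$. For other negative moments of $\zeta'(\rho)$, see \cite{BFM,GZ,HLZ}.

Our purpose is to give a simpler proof of the theorem of Milinovich and Ng. The argument yields it in a slightly sharper form.

\medskip
\noindent{\bf Theorem.} {\it If the Riemann Hypothesis holds and every zero of $\zeta(s)$ is simple, then}
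\begin{equation}\label{main}
\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^{2}}\ \ge\ \frac{3}{2\pi^{3}}\,T+O\Big(\frac{T\log\log T}{\log T}\Big).
\end{equation}
{\it In particular, given $\varepsilon>0$, the sum is at least $\big(\frac{3}{2\pi^3}-\varepsilon\big)T$ for all large $T$.}
\medskip

The idea is to subtract the terms $\mu(n)n^{-\rho}$ one at a time from a multiple of $1/\zeta'(\rho)$. The mean square drops at each step by an amount that can be read off from one coefficient of a Dirichlet series, and the total drop cannot exceed the initial value. We need no mean value theorem for Dirichlet polynomials and no estimate for a sum over primes. All the facts that we quote are classical and unconditional.

\section{Proof of Theorem}

Let $T$ be large and put
\[
L=\log T,\qquad \Delta=T/L^{3},\qquad X=T/L^{6}.
\]
Every interval $[T_0-1,T_0]$ with $T_0$ large contains a number $T$, not an ordinate, such that
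\begin{equation}\label{height}
\frac{\zeta'}{\zeta}(\sigma+iT)\ll L^{2}\qquad(-1\le\sigma\le2);
\end{equation}
see \cite[Chapter 17]{D}. As the sum in \eqref{main} is non-decreasing, it suffices to consider such $T$.

For $n\ge1$, define the remainder
\[
r_n(\rho)=\frac{2L}{\zeta'(\rho)}-\sum_{m<n}\frac{\mu(m)}{m^{\rho}}.
\]
Then $r_{n+1}(\rho)=r_n(\rho)-\mu(n)n^{-\rho}$. On the Riemann Hypothesis $\overline{n^{-\rho}}=n^{\rho-1}$, so
\[
|r_n(\rho)|^2-|r_{n+1}(\rho)|^2=\frac{2\mu(n)}{n}\,\Re\big(n^{\rho}r_n(\rho)\big)-\frac{\mu(n)^2}{n}.
\]
Summed over $n\le X$, the left-hand side telescopes and is at most $|r_1(\rho)|^2$. Hence
\begin{equation}\label{tele}
\frac{4L^2}{|\zeta'(\rho)|^2}+\sum_{n\le X}\frac{\mu(n)^2}{n}\ \ge\ 2\sum_{n\le X}\frac{\mu(n)}{n}\,\Re\big(n^{\rho}r_n(\rho)\big).
\end{equation}
We average this inequality over the zeros with the Gaussian weight
\[
w_u(s)=\frac1\Delta\exp\Big(\frac{\pi(s-\frac12-iu)^2}{\Delta^2}\Big)\qquad(u\in\mathbb R).
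\]
The only estimate required is the following one.

\medskip
\noindent{\bf Proposition.} {\it Suppose that every zero of $\zeta(s)$ is simple and that $T$ satisfies \eqref{height}. Uniformly for $1\le n\le X$ and $T/L\le u\le T-T/L$, we have}
\[
S_n:=\sum_{0<\gamma\le T}w_u(\rho)\,n^{\rho}\,r_n(\rho)=\frac{\mu(n)}{2\pi}\,(2L-\log n)+O\Big(\frac1T\Big).
\]

\begin{proof}[Proof of the Theorem]
On the Riemann Hypothesis $w_u(\rho)=\Delta^{-1}e^{-\pi(\gamma-u)^2/\Delta^2}$, which is positive and has integral $1$ over $u\in\mathbb R$. Multiply \eqref{tele} by $w_u(\rho)$, sum over the $N(T)$ zeros with $0<\gamma\le T$, and integrate over $T/L\le u\le T-T/L$. Each zero receives total weight at most $1$, so the Proposition gives
\[
4L^2\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}+N(T)\sum_{n\le X}\frac{\mu(n)^2}{n}
\ \ge\ \frac{T-2T/L}{\pi}\sum_{n\le X}\frac{\mu(n)^2}{n}\,(2L-\log n)+O(L).
\]
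Here $N(T)=TL/(2\pi)+O(T)$ by \cite[Chapter 15]{D}. There are $6x/\pi^2+O(\sqrt x)$ square-free integers up to $x$, and $\log X=L-6\log L$, so by partial summation
\[
\sum_{n\le X}\frac{\mu(n)^2}{n}=\frac{6}{\pi^2}L+O(\log L),\qquad
\sum_{n\le X}\frac{\mu(n)^2\log n}{n}=\frac{3}{\pi^2}L^2+O(L\log L).
\]
Therefore
\[
4L^2\sum_{0<\gamma\le T}\frac1{|\zeta'(\rho)|^2}+\frac{3}{\pi^3}\,TL^2\ \ge\ \frac{9}{\pi^3}\,TL^2+O(TL\log L),
\]
which is \eqref{main}.
\end{proof}

Before proving the Proposition, we describe what is borrowed and what is saved. The comparison of $1/\zeta'(\rho)$ with a partial sum of $\sum\mu(n)n^{-\rho}$ is due to Milinovich and Ng, who follow Rudnick and Soundararajan \cite{RS}, and \eqref{tele} is a completed-square form of their application of Cauchy's inequality. They evaluate a mixed moment and a mean square by two separate contour integrals. This takes three applications of the Montgomery--Vaughan mean value theorem \cite{MV}, the conditional bound $1/\zeta(\sigma+iT)\ll T^{\varepsilon}$ at special heights \cite[Theorem 14.16]{T}, the extraction of a main term from the functional equation, and the evaluation of a double sum by Mertens' estimate. The proofs in \cite{P1,P2} follow the same plan.

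None of these steps occurs here. The remainder $r_n(\rho)$ is the residue of a single function, and the classical identity $\mu*\Lambda=-\mu\log$ gives the relevant coefficient exactly. The sum in $n^\rho r_n(\rho)$ involves only ratios $n/m>1$, so the left side of the contour can be moved far away and discarded. The weight decays so quickly that very crude bounds suffice on the rest of the contour.

The Proposition belongs to the family of Landau's formula for $\sum x^\rho$ \cite{La}, which Gonek \cite{G2} made uniform in $x$. Reducing to the terms $m<n$ is customary when that formula is applied; see for instance \cite[Section 3]{BFM}. Integrating a Gaussian weight over its center is a familiar device from \cite{BCH}, and Aryan \cite{A} has given a smoothed form of Landau's formula. We use no result from these papers.

\section{The estimation of $S_n$}

Let $\mathcal R$ be the positively oriented boundary of the rectangle $-\Delta\le\sigma\le2$, $1\le t\le T$. We first record the crude bounds mentioned above.

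\medskip
\noindent{\bf Lemma.} {\it If $T$ satisfies \eqref{height}, then on $\mathcal R$ and on the line $\sigma=2$ we have}
\[
\frac{\zeta'}{\zeta}(s)\ll L^2\qquad\text{\it and}\qquad\frac{1}{|\zeta(s)|}\le 2^{\sigma}e^{O(L^2)}.
\]

\begin{proof}
There are no zeros with $0<\gamma\le1$, so both functions are bounded on the segment $[-1+i,2+i]$, as they are on $\sigma=2$. On $[-1+iT,2+iT]$ the first bound is \eqref{height}, and integrating it from $2+iT$ gives the second. For $\sigma\le-1$ and $t\ge1$, the functional equation gives $\zeta'(s)/\zeta(s)\ll\log(2|s|)$ (see \cite[Chapter 17]{D}) and
\[
|\zeta(s)|=2(2\pi)^{\sigma-1}\big|\sin(\tfrac{\pi s}{2})\,\Gamma(1-s)\,\zeta(1-s)\big|\gg(2\pi)^{\sigma}\,\Gamma(1-\sigma)\gg2^{-\sigma},
\]
because $|\sin(\frac{\pi s}{2})|\ge\sinh(\frac{\pi t}{2})$ and $|\Gamma(1-s)|\ge\Gamma(1-\sigma)/\sqrt{\cosh\pi t}$ (see \cite[(5.6.7)]{O}).
\end{proof}

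We now prove the Proposition. The remainder $r_n(\rho)$ is the residue at $s=\rho$ of
\[
F(s)=\frac{2L}{\zeta(s)}-\frac{\zeta'}{\zeta}(s)\sum_{m<n}\frac{\mu(m)}{m^{s}},
\]
and so
\begin{equation}\label{res}
S_n=\frac1{2\pi i}\int_{\mathcal R}w_u(s)\,n^sF(s)\,ds.
\end{equation}
For $\sigma>1$ we have $F(s)=\sum_{k\ge1}b_kk^{-s}$, where $\sum_k|b_k|k^{-2}\ll L$. Since the von Mangoldt function has $\Lambda(1)=0$, the restriction $m<n$ does not affect the $n$th coefficient. Thus
\begin{equation}\label{coef}
b_n=2L\mu(n)+\sum_{m\mid n}\mu(m)\Lambda(n/m)=\mu(n)(2L-\log n),
\end{equation}
where the last step comes from comparing coefficients in $(-\zeta'/\zeta)\cdot(1/\zeta)=(1/\zeta)'$.

Next we replace $\mathcal R$ in \eqref{res} by the line $\sigma=2$. On both of these paths, the definition of $w_u$ and the Lemma give
\[
w_u(s)\ll\frac1\Delta\,e^{-\pi(t-u)^2/\Delta^2},\qquad
|n^sF(s)|\le e^{O(L^2)}\Big((2n)^{\sigma}+\sum_{m<n}\Big(\frac nm\Big)^{\sigma}\Big).
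\]
The $n$ numbers raised to the power $\sigma$ all lie between $e^{1/X}$ and $2X$. On the side $\sigma=-\Delta$ we therefore have $|n^sF(s)|\le e^{O(L^2)-\Delta/X}=e^{O(L^2)-L^3}$, while $\int|w_u(s)|\,|ds|\ll1$. On the horizontal sides, and on the part of the line $\sigma=2$ outside $\mathcal R$, we have $|t-u|\ge T/L-1\ge L^2\Delta/2$. There $\int|w_u(s)|\,|ds|\ll e^{-L^3}$, while $|n^sF(s)|\le e^{O(L^2)}$. Each of these pieces thus contributes $O(1/T)$, and integrating term by term on $\sigma=2$ we obtain
\begin{equation}\label{series}
S_n=\sum_{k=1}^\infty b_k\,W\Big(\frac nk\Big)+O\Big(\frac1T\Big),
\end{equation}
where
\[
W(y)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}w_u(s)\,y^s\,ds
=\frac{y^{1/2+iu}}{2\pi}\exp\Big(-\frac{(\Delta\log y)^2}{4\pi}\Big).
\]
To see the last equality, move the line to $\sigma=\frac12$, where the integral is the Fourier transform of a Gaussian.

If $k\ne n$, then $v=|\log(n/k)|\ge1/(2n)$, so $\Delta v\ge L^3/2$. For large $T$ it follows that
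\[
\frac{(\Delta v)^2}{4\pi}\ge4\Delta v\ge L^3+\frac32v,
\qquad\text{whence}\qquad
\Big|W\Big(\frac nk\Big)\Big|\le\Big(\frac nk\Big)^{2}e^{-L^3}.
\]
The terms $k\neq n$ in \eqref{series} therefore total $O(n^2Le^{-L^3})=O(1/T)$. The term $k=n$ equals $b_n/(2\pi)$, and the Proposition follows from \eqref{coef}. \qed

\begin{thebibliography}{99}

\bibitem{A} F. Aryan, \emph{On an extension of the Landau--Gonek formula}, J. Number Theory \textbf{233} (2022), 389--404.

\bibitem{BCH} R. Balasubramanian, J. B. Conrey, and D. R. Heath-Brown, \emph{Asymptotic mean square of the product of the Riemann zeta-function and a Dirichlet polynomial}, J. Reine Angew. Math. \textbf{357} (1985), 161--181.

\bibitem{BFM} H. M. Bui, A. Florea, and M. B. Milinovich, \emph{Negative discrete moments of the derivative of the Riemann zeta-function}, Bull. London Math. Soc. \textbf{56} (2024); arXiv:2310.03949.

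\bibitem{D} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, New York, 2000.

\bibitem{GZ} P. Gao and L. Zhao, \emph{Lower bounds for negative moments of $\zeta'(\rho)$}, Mathematika \textbf{69} (2023); arXiv:2208.06922.

\bibitem{G1} S. M. Gonek, \emph{On negative moments of the Riemann zeta-function}, Mathematika \textbf{36} (1989), 71--88.

\bibitem{G2} S. M. Gonek, \emph{An explicit formula of Landau and its applications to the theory of the zeta-function}, Contemp. Math. \textbf{143} (1993), 395--413.

\bibitem{HLZ} W. Heap, J. Li, and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022); arXiv:2003.09368.

\bibitem{HKO} C. P. Hughes, J. P. Keating, and N. O'Connell, \emph{Random matrix theory and the derivative of the Riemann zeta function}, Proc. Roy. Soc. London Ser. A \textbf{456} (2000), 2611--2627.

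\bibitem{La} E. Landau, \emph{\"Uber die Nullstellen der Zetafunktion}, Math. Ann. \textbf{71} (1912), 548--564.

\bibitem{MN} M. B. Milinovich and N. Ng, \emph{A note on a conjecture of Gonek}, Funct. Approx. Comment. Math. \textbf{46} (2012), 177--187.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{N} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389.

\bibitem{O} F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{P1} A. Pearce-Crump, \emph{Lower bounds for discrete moments in a conjecture of Ng}, preprint (2026), arXiv:2606.12376.

\bibitem{P2} A. Pearce-Crump, \emph{Negative discrete second moments of Dirichlet $L$-functions}, preprint (2026), arXiv:2606.25094.

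\bibitem{RS} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of $L$-functions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 6837--6838.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
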